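\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\tr}{\pitchfork}
\newcommand{\caff}{\operatorname{\overline{aff}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
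\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A Sum Theorem for Maximal Monotone Linear Relations
under the Attouch--Br\'ezis Constraint Qualification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In an arbitrary Banach space, the sum of a maximal monotone linear relation
$A$ and a maximal monotone operator $B$ is known to be maximal monotone when
the domain of $A$ meets the interior of the domain of $B$. Yang's recent
counterexample to Rockafellar's sum conjecture shows that, for general $B$,
this condition cannot be relaxed to that of Attouch and Br\'ezis.

We prove that it can be so relaxed whenever $B$ satisfies the corresponding
sum theorem with normal cone operators, and that $A+B$ then inherits this
property. The result covers all normal cone operators, all subdifferential
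operators, all operators of type~(D), and all maximal monotone operators whose
domain is closed and convex or has nonempty relative interior. Examples show
that it is not enough to test $B$ against convex sets with nonempty interior,
and that the sum theorem fails for operators of type~(FPV) even under
Rockafellar's constraint qualification.
\end{abstract}

\section{Introduction}

In what follows, $X$ is a real Banach space, $X^*$ is its dual, and
$\scal{\cdot}{\cdot}$ is the duality pairing. The closed unit balls are $B_X$
and $B_{X^*}$. We write $\gra A$ and $\dom A$ for the graph and the domain of
an operator $A\colon X\To X^*$. A pair $(z,z^*)$ is \emph{monotonically
related} to a set $G\subseteq X\times X^*$ if
\begin{equation}
\big(\forall (x,x^*)\in G\big)\quad \scal{z-x}{z^*-x^*}\geq 0 .
\end{equation}
The operator $A$ is \emph{monotone} if every point of $\gra A$ is
monotonically related to $\gra A$, and \emph{maximal monotone} if, in
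addition, no other point is. It is a \emph{linear relation} if $\gra A$ is a
linear subspace. A maximal monotone operator $A$ is \emph{of type (FPV)} if,
for every open convex set $U$ that meets $\dom A$, each point of $U\times X^*$
that is monotonically related to $\gra A\cap(U\times X^*)$ lies in $\gra A$.
It is \emph{of type (D)} if
$\inf_{(a,a^*)\in\gra A}\scal{x^{**}-a}{x^*-a^*}\leq0$ for all
$(x^{**},x^*)\in X^{**}\times X^*$. (This condition is also called type (NI);
by \cite{MS10}, it is equivalent to Gossez's original definition.)

For $S\subseteq X$, we denote by $\inte S$, $\overline S$, $\conv S$ and
$\caff S$ the interior, the closure, the convex hull and the closed affine
hull of $S$. The \emph{relative interior} $\ri S$ is the interior of $S$ in
$\caff S$, and $\cone S=\bigcup_{\lambda>0}\lambda S$. The \emph{normal cone
operator} $N_C$ of a nonempty closed convex set $C$ is the subdifferential of
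its indicator function. For convex subsets $P$ and $Q$ of $X$, we write
\begin{equation}
P\tr Q\quad:\Leftrightarrow\quad
\cone(P-Q)\text{ is a closed linear subspace of }X.
\end{equation}
This relation is symmetric, and it implies $P\cap Q\neq\varnothing$.

Let $A$ and $B$ be maximal monotone. If $X$ is reflexive, then $A+B$ is
maximal monotone under \emph{Rockafellar's constraint qualification}
\cite{Rock70}
\begin{equation}\label{e:R}
\dom A\cap\inte\dom B\neq\varnothing,
\end{equation}
and even under the \emph{Attouch--Br\'ezis constraint qualification}
(see \cite{ART,Si2})
\begin{equation}\label{e:AB}
\conv\dom A\tr\conv\dom B .
\end{equation}
Condition \eqref{e:AB} holds whenever $\cone(\dom A-\dom B)$ is a closed
subspace, and it does not require either domain to have an interior point.

Now let $X$ be arbitrary. Answering a question of Simons, Bauschke, Wang and
Yao \cite{BWY} proved that \eqref{e:R} suffices when $A$ is a linear relation
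and $B=N_C$. The normal cone operator was subsequently replaced by the
subdifferential of a sublinear function \cite{BWY2}, by an arbitrary
subdifferential \cite{Yao12}, and finally, by Borwein and Yao \cite{BY13}, by
an arbitrary maximal monotone operator. Following further work in
\cite{BY14,Yao14}, Verona and Verona \cite{VV} showed that \eqref{e:R}
suffices whenever $A$ is \emph{$\mathcal C_0$-maximal}, which means that
$A+N_C$ is maximal monotone for every closed convex set $C$ with
$\dom A\cap\inte C\neq\varnothing$.

Less is known under \eqref{e:AB}. The available theorems concern two operators
of the same kind: both are linear relations \cite{V06}, both have closed
convex domains \cite{V08}, both have domains with nonempty relative interior
\cite{VZ10}, or both are of type (D) \cite{MS11,VZ09}. Some restriction is
unavoidable, since Yang \cite{Yang} has disproved Rockafellar's sum conjecture
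(see also Bo\c t \cite{Bot}). In Yang's example, one summand is a continuous
linear operator of rank one. Hence the Borwein--Yao theorem becomes false if
\eqref{e:R} is simply replaced by \eqref{e:AB}.

Let us call a maximal monotone operator $B$ \emph{normally stable} if $B+N_C$
is maximal monotone for every closed convex set $C$ such that
$C\tr\conv\dom B$. We shall prove that \emph{if $A$ is a maximal monotone
linear relation, $B$ is normally stable, and \eqref{e:AB} holds, then $A+B$ is
maximal monotone and again normally stable.} The same is true if linearity of
$A$ is replaced by $\ri\dom A\neq\varnothing$. Operators of each of the four
kinds listed above turn out to be normally stable. The theorem therefore
contains the sum theorems of \cite{BWY,BWY2,Yao12,BY13}, and to our knowledge
it is new already for $B=N_C$. The main idea is to test $B$ against convex
sets built from the unit ball of $\gra A$. These sets usually have empty
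interior, but $A$ has a bounded selection on each of them.

Section~\ref{s:aux} contains the known facts that we use and some lemmas on
the relation $\tr$. The sum theorem (Theorem~\ref{t:main}) and its
consequences are in Section~\ref{s:main}. Section~\ref{s:ex} gives an
application and shows that normal stability can be weakened neither to type
(FPV) nor to $\mathcal C_0$-maximality.

\section{Auxiliary Results}\label{s:aux}

Let $T\colon X\To X^*$ be monotone with nonempty graph. Its \emph{Fitzpatrick
function} \cite{Fitz} is
\begin{equation}\label{e:F}
F_T(z,z^*)=\scal{z}{z^*}+\sup_{(x,x^*)\in\gra T}\scal{z-x}{x^*-z^*}.
\end{equation}
It is convex and lower semicontinuous, and it agrees with the pairing on
$\gra T$. Thus
\[
D_T=\menge{z\in X}{(\exists z^*\in X^*)\ F_T(z,z^*)<+\infty}
\]
is a convex set containing $\dom T$. Translating $\gra T$ by $(c,c^*)$
translates $D_T$ by $c$. It is immediate from \eqref{e:F} that
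\begin{equation}\label{e:ray}
z\in D_T\ \text{ and }\ (\forall\lambda\geq0)\ x^*+\lambda u^*\in Tx
\quad\Rightarrow\quad \scal{z-x}{u^*}\leq0 .
\end{equation}

\begin{fact}[Simons and Voisei]\label{f:SV}
\emph{(See \cite[Theorem~24.1(b)]{Si2} or
\cite[Theorem~3.4 and Corollary~5.6]{V08}.)}
Let $A,B\colon X\To X^*$ be maximal monotone with $D_A\tr D_B$. If
$F_{A+B}\geq\scal{\cdot}{\cdot}$ on $X\times X^*$, then $A+B$ is maximal
monotone.
\end{fact}

\begin{fact}[Robinson and Ursescu]\label{f:RU}
\emph{(See \cite{Rob,Urs}.)}
Let $S$ be a closed convex subset of a Banach space $W$, let
$L\colon W\to X$ be continuous and linear, and suppose that $Y=\cone L(S)$ is
a closed subspace. Then $Y\cap\delta B_X\subseteq L(S_0)$ for some $\delta>0$
and some bounded set $S_0\subseteq S$.
\end{fact}

\begin{fact}[Attouch and Br\'ezis]\label{f:AB}
\emph{(See \cite{AB}.)}
If $C_1$ and $C_2$ are closed convex sets with $C_1\tr C_2$, then
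$N_{C_1\cap C_2}=N_{C_1}+N_{C_2}$.
\end{fact}

\begin{fact}[Rockafellar]\label{f:int}
\emph{(See \cite[Theorem~1]{Rock69}.)}
If $A$ is maximal monotone and $\inte\dom A\neq\varnothing$, then
$\overline{\dom A}$ is convex and $\inte\dom A=\inte\overline{\dom A}$.
\end{fact}

\begin{fact}[Simons and Verona--Verona]\label{f:FPV}
\emph{(See \cite[Theorems~44.1 and~46.1]{Si2}.)}
Every $\mathcal C_0$-maximal operator is of type (FPV), and so is every
maximal monotone linear relation.
\end{fact}

\begin{fact}[Verona--Verona]\label{f:VV}
\emph{(See \cite{VV}, and also \cite[Section~3]{Yao14}.)}
Let $S$ be $\mathcal C_0$-maximal, let $T$ be maximal monotone, and suppose
that $\dom S\cap\inte\dom T\neq\varnothing$. Then $S+T$ is maximal monotone.
\end{fact}

\begin{fact}[Gossez, Marques Alves--Svaiter, and Voisei--Z\u alinescu]
\label{f:D}
\emph{(See \cite{Gos}, \cite{MS11}, and
\cite[Theorem~16 and Corollary~17]{VZ09}.)}
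The subdifferential of a proper lower semicontinuous convex function is
maximal monotone of type (D). If $S$ and $T$ are maximal monotone of type (D)
and $D_S\tr D_T$, then $S+T$ is maximal monotone.
\end{fact}

\begin{fact}[Borwein and Yao]\label{f:BY}
\emph{(See \cite[Proposition~3.1]{BY14}.)}
Let $S$ be of type (FPV), let $T$ be maximal monotone, and suppose that
$\dom S\cap\inte\dom T\neq\varnothing$. Then
$F_{S+T}\geq\scal{\cdot}{\cdot}$ on $\overline{\dom T}\times X^*$.
\end{fact}

\begin{lemma}\label{l:tr}
Let $P\tr Q$, set $Y=\cone(P-Q)$, and let $c\in P\cap Q$.
\begin{enumerate}
\item If $P\subseteq P'\subseteq\caff P$ and
$Q\subseteq Q'\subseteq\caff Q$, then $\cone(P'-Q')=Y$.
\item If $C$ is convex, $c\in C\subseteq P$, and $P-c\subseteq\cone(C-c)$,
then $\cone(C-Q)=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Both $P$ and $Q$ lie in the closed affine set $c+Y$, so
$P'-Q'\subseteq Y$.
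(ii): If $p\in P$, $q\in Q$, and $t>0$ is small, then
$t(p-q)=(c+t(p-c))-(c+t(q-c))\in C-Q$.
\end{proof}

\begin{lemma}\label{l:hull}
Let $T\colon X\To X^*$ be monotone.
\begin{enumerate}
\item If $T$ is maximal monotone, then $T=T+N_K$ for every closed convex set
$K\supseteq\dom T$, and $D_T\subseteq\caff\dom T$.
\item Let $Z$ be a closed subspace such that $T=T+N_Z$, and set
$T_Z\colon Z\To Z^*\colon x\mapsto\menge{x^*|_Z}{x^*\in Tx}$. Then $T$ is
maximal monotone if and only if $T_Z$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The operator $T+N_K$ is a monotone extension of $T$, so the two coincide.
Take $K=\caff\dom T$, $x\in\dom T$ and $z\in D_T$. By \eqref{e:ray}, every
functional that annihilates $K-x$ also annihilates $z-x$. Hence $z\in K$.

(ii): If either operator is maximal monotone, then $\gra T\neq\varnothing$. In
that case, by \eqref{e:ray}, every pair that is monotonically related to
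$\gra T$ lies in $Z\times X^*$. A pair $(z,z^*)\in Z\times X^*$ is
monotonically related to $\gra T$ exactly when $(z,z^*|_Z)$ is monotonically
related to $\gra T_Z$. Since $Tz=Tz+Z^\perp$, it lies in $\gra T$ exactly when
$(z,z^*|_Z)\in\gra T_Z$. Finally, every element of $Z^*$ has the form $z^*|_Z$
by the Hahn--Banach theorem.
\end{proof}

The next lemma allows us to regroup a sum of three operators without losing
the constraint qualification.

\begin{lemma}\label{l:regroup}
Suppose that $A$, $B$ and $A+B$ are maximal monotone. Let $P$ and $Q$ be
convex sets such that $\dom A\subseteq P\subseteq D_A$,
$\dom B\subseteq Q\subseteq D_B$, and $P\tr Q$. Then
\begin{equation}\label{e:sandwich}
\dom(A+B)\subseteq P\cap Q\subseteq D_{A+B}.
\end{equation}
Moreover, for every closed convex set $C$ with $C\tr(P\cap Q)$, there is a
closed convex set $C'$ such that $A+B+N_{C'}=A+B+N_C$ and
\begin{equation}\label{e:regroup}
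P\tr C',\qquad P\tr(Q\cap C'),\qquad Q\tr C',\qquad Q\tr(P\cap C').
\end{equation}
\end{lemma}
\begin{proof}
The inequality $F_{A+B}(x,x^*+y^*)\leq F_A(x,x^*)+F_B(x,y^*)$ gives
$D_A\cap D_B\subseteq D_{A+B}$, and \eqref{e:sandwich} follows. After a
translation, $0\in C\cap P\cap Q$. Let $Z_A$, $Z_B$ and $Z$ be the closed
affine hulls of the domains of $A$, $B$ and $A+B$. By Lemma~\ref{l:hull}(i),
they contain $D_A$, $D_B$ and $D_A\cap D_B$, respectively. In particular, they
are linear subspaces. All three lie in $Y=\cone(P-Q)$. We claim that
\begin{equation}\label{e:ZZ}
Z_A\cap Z_B=Z .
\end{equation}
Only ``$\subseteq$'' needs proof. The convex cones $K_A=\cone D_A$ and
$K_B=\cone D_B$ satisfy $K_A\cap K_B\subseteq Z$. By Lemma~\ref{l:tr}(i),
$\cone(D_A-D_B)=Y$. Hence Fact~\ref{f:RU}, applied to
$\epi F_A\times\epi F_B$, provides $\kappa>0$ such that every $v\in Y$ can be
written as $v=p-q$ with $p\in K_A$, $q\in K_B$ and $\|p\|\leq\kappa\|v\|$.
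Let $y\in Z_A\cap Z_B$ and $\varepsilon>0$. Choose $p_1,p_2\in K_A$ and
$q_1,q_2\in K_B$ such that $p_1-p_2$ and $q_1-q_2$ are within $\varepsilon$ of
$y$. Write
\[
q_2-p_2=p_3-q_3,\qquad (q_1-q_2)-(p_1-p_2)=p_4-q_4,
\]
where $p_3,p_4\in K_A$, $q_3,q_4\in K_B$, and
$\|p_4\|\leq2\kappa\varepsilon$. Then $p_2+p_3=q_2+q_3$ and
$p_1+p_3+p_4=q_1+q_3+q_4$ belong to $K_A\cap K_B$. Their difference
$p_1-p_2+p_4$ lies in $Z$ and is within $(1+2\kappa)\varepsilon$ of $y$. This
proves \eqref{e:ZZ}.

Set $C'=C\cap Z$. By Lemma~\ref{l:tr}(i), $C\tr Z$. Hence
$N_{C'}=N_C+N_Z$ by Fact~\ref{f:AB}, and $A+B+N_{C'}=A+B+N_C$ by
Lemma~\ref{l:hull}(i). The closed subspace $\cone(C-(P\cap Q))$ contains
$P\cap Q$ and therefore $Z$. If $\mu(c-x)\in Z$, where $\mu>0$, $c\in C$ and
$x\in P\cap Q$, then $c\in Z$. Thus
\begin{equation}\label{e:Zcone}
Z=\cone\big(C'-(P\cap Q)\big).
\end{equation}
Now let $y\in Z_A$, and write $y=\lambda(p-q)$ with $\lambda>0$, $p\in P$ and
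$q\in Q$. Then $q\in Z_A\cap Z_B$. By \eqref{e:ZZ} and \eqref{e:Zcone},
$\lambda q=\mu(c-x)$ for some $\mu>0$, $c\in C'$ and $x\in P\cap Q$. We have
\[
p':=\frac{\lambda p+\mu x}{\lambda+\mu}\in P,\qquad
q':=\frac{\lambda q+\mu x}{\lambda+\mu}=\frac{\mu c}{\lambda+\mu}\in Q\cap C',
\qquad y=(\lambda+\mu)(p'-q').
\]
Therefore
$Z_A\subseteq\cone(P-(Q\cap C'))\subseteq\cone(P-C')\subseteq Z_A$. This gives
the first two relations in \eqref{e:regroup}, and the other two follow by
symmetry.
\end{proof}

It is convenient to allow sets other than $\conv\dom B$ in the definition of
normal stability.

\begin{definition}
Let $B$ be maximal monotone, and let $Q$ be convex with
$\dom B\subseteq Q\subseteq D_B$. The pair $(B,Q)$ is \emph{stable} if $B+N_C$
is maximal monotone for every closed convex set $C$ such that $C\tr Q$.
\end{definition}

Thus $B$ is normally stable if and only if $(B,\conv\dom B)$ is stable. By
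Lemmas~\ref{l:tr}(i) and~\ref{l:hull}(i), this is the case as soon as $(B,Q)$
is stable for some $Q$. Stability is preserved when $\gra B$ is translated by
$(c,c^*)$ and $Q$ by $c$.

\begin{lemma}\label{l:restrict}
Let $(B,Q)$ be stable, and let $K$ be a closed convex set with $K\tr Q$. Then
$(B+N_K,Q\cap K)$ is stable.
\end{lemma}
\begin{proof}
Since $B+N_K$ is maximal monotone, Lemma~\ref{l:regroup} applies with $A=N_K$
and $P=K$. It yields $\dom(B+N_K)\subseteq Q\cap K\subseteq D_{B+N_K}$. Given
a closed convex set $C\tr(Q\cap K)$, let $C'$ be as in that lemma. As
$K\tr C'$, Fact~\ref{f:AB} gives $B+N_K+N_C=B+N_{K\cap C'}$. This operator is
maximal monotone because $Q\tr(K\cap C')$.
\end{proof}

\section{Main Result}\label{s:main}

\begin{theorem}\label{t:main}
Let $A\colon X\To X^*$ be maximal monotone, and suppose that $A$ is a linear
relation or that $\ri\dom A\neq\varnothing$. Let $B\colon X\To X^*$ be
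normally stable, and suppose that
\begin{equation}\label{e:CQ}
\bigcup_{\lambda>0}\lambda\big(\conv\dom A-\conv\dom B\big)
\quad\text{is a closed subspace of $X$.}
\end{equation}
Then $A+B$ is maximal monotone, normally stable, and of type (FPV). The same
conclusion holds if $\conv\dom B$ is replaced in \eqref{e:CQ} by any set $Q$
for which $(B,Q)$ is stable.
\end{theorem}

\begin{proof}
Set $P=\conv\dom A$. In Steps~1 and~2, we show that
\begin{equation}\label{e:goal}
\text{$A+B$ is maximal monotone for every stable pair $(B,Q)$ with $P\tr Q$.}
\end{equation}
In Step~3, we deduce the theorem from \eqref{e:goal}.

\medskip\noindent
\emph{Step 1: \eqref{e:goal} holds if $A$ is a linear relation.}
Here $P=\dom A$. Set $Y=\cone(P-Q)$ and
\begin{equation}
E=\menge{x\in B_X}{Ax\cap B_{X^*}\neq\varnothing}.
\end{equation}
Then $E$ is convex, $0\in E$, and $\cone E=\dom A$. Moreover, $E$ is closed.
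Indeed, if $x_n\to x$ and $x_n^*\in Ax_n\cap B_{X^*}$, then $(x_n^*)$ has a
weak* cluster point $x^*\in B_{X^*}$. The pair $(x,x^*)$ is monotonically
related to $\gra A$, and so $x^*\in Ax$.

Take $c\in P\cap Q$. By Lemma~\ref{l:tr}(ii), $(c+E)\tr Q$. Hence $B+N_{c+E}$
is maximal monotone, and in particular its graph is nonempty. Thus
$\dom A\cap\dom B\neq\varnothing$. Since $\gra A$ is invariant under
translation by its own elements, we may assume that
\begin{equation}
0\in\dom B .
\end{equation}
For $w\in\dom A$ and $\eta>0$, the set $[0,w]+\eta E$ is a closed convex
subset of $\dom A$, where $[0,w]$ is the segment from $0$ to $w$. By
Lemma~\ref{l:tr}(ii) again,
\begin{equation}\label{e:tube}
(\forall w\in\dom A)(\forall\eta>0)\quad
B+N_{[0,w]+\eta E}\ \text{ is maximal monotone.}
\end{equation}

By Lemmas~\ref{l:tr}(i) and~\ref{l:hull}(i),
$\cone(D_A-D_B)=\cone(D_B-\dom A)=Y$. In view of Fact~\ref{f:SV}, we only have
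to prove that $F_{A+B}\geq\scal{\cdot}{\cdot}$. Suppose that this inequality
fails at $(z,z^*)$. Replacing $B$ by $B-z^*$, we may take $z^*=0$. Then there
is $\gamma>0$ such that
\begin{equation}\label{e:gap}
(\forall x\in X)(\forall a^*\in Ax)(\forall b^*\in Bx)\quad
\scal{z-x}{a^*+b^*}\leq-\gamma .
\end{equation}
Since $(\dom A)^\perp\subseteq A0$ by Lemma~\ref{l:hull}(i), the choice $x=0$
in \eqref{e:gap} shows that
\begin{equation}\label{e:zcl}
z\in\overline{\dom A}\subseteq Y .
\end{equation}

We apply Fact~\ref{f:RU} to the closed convex set $\gra A\times\epi F_B$ and
the map $((e,e^*),(s,s^*,\rho))\mapsto s-e$. Note that
$\scal{s-x}{b^*}\leq F_B(s,s^*)-\scal{x}{s^*}$ for $(x,b^*)\in\gra B$. We thus
obtain $\delta>0$ and $R>0$ such that every element of $Y\cap\delta B_X$ has
the form $s-e$, where
\begin{gather}
\max\{\|s\|,\|e\|,\|e^*\|\}\leq R\quad\text{for some }e^*\in Ae,
\label{e:bounds}\\
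\big(\forall(x,b^*)\in\gra B\big)\quad\scal{s-x}{b^*}\leq R(1+\|x\|).
\label{e:s}
\end{gather}

Fix $\varepsilon>0$. There exists $(d,d^*)\in\gra A$ such that
\begin{equation}\label{e:d}
\|d-z\|<\varepsilon\delta\quad\text{and}\quad\scal{z-d}{d^*}\geq0 .
\end{equation}
If $z\in\dom A$, we take $d=z$. Otherwise $(z,0)\notin\gra A$, and \eqref{e:d}
follows from \eqref{e:zcl} because $A$ is of type (FPV) (Fact~\ref{f:FPV}).
As $d-z\in Y$, we can write $d-z=\varepsilon(s-e)$, with $s$, $e$ and $e^*$ as
in \eqref{e:bounds} and \eqref{e:s}. Define
\begin{equation}\label{e:w}
w=\frac{d+\varepsilon e}{1+\varepsilon}=\frac{z+\varepsilon s}{1+\varepsilon}
\qquad\text{and}\qquad
w^*=\frac{d^*+\varepsilon e^*}{1+\varepsilon}\in Aw .
\end{equation}
Then $\|w\|\leq\|z\|+R$. On $\gra A$, the pairing is a nonnegative quadratic
form, so $(x,x^*)\mapsto\scal{z-x}{x^*}$ is concave there. Using \eqref{e:d}
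and \eqref{e:bounds}, we get
\begin{equation}\label{e:Aest}
\scal{z-w}{w^*}\geq\frac{\varepsilon}{1+\varepsilon}\scal{z-e}{e^*}
\geq-\varepsilon R(\|z\|+R).
\end{equation}
On the other hand, $(1+\varepsilon)(w-x)=(z-x)+\varepsilon(s-x)$ by
\eqref{e:w}. Hence \eqref{e:s} yields
\begin{equation}\label{e:Best}
\big(\forall(x,b^*)\in\gra B\big)\quad
(1+\varepsilon)\scal{w-x}{b^*}\leq\scal{z-x}{b^*}+\varepsilon R(1+\|x\|).
\end{equation}
If $x\in[0,w]+E$, then $Ax$ has an element of norm at most $\|w^*\|+1$. For
such $x$ and for $b^*\in Bx$, \eqref{e:gap} gives
$\scal{z-x}{b^*}\leq\|z-x\|(\|w^*\|+1)$. As $[0,w]+E$ is bounded, it follows
from \eqref{e:Best} that
\begin{equation}\label{e:M}
M:=\sup\menge{\scal{w-x}{b^*}}{x\in[0,w]+E,\ b^*\in Bx}<+\infty .
\end{equation}

We claim that there are $x_n\in X$, $a_n^*\in Ax_n$ and $b_n^*\in Bx_n$ such
that
\begin{equation}\label{e:seq}
\|x_n-w\|\to0,\qquad\|a_n^*-w^*\|\to0,\qquad
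\liminf_{n\to\infty}\scal{w-x_n}{b_n^*}\geq0 .
\end{equation}
If $w\in\dom B$, constant sequences will do. Suppose that $w\notin\dom B$.
Then $w\neq0$, and we pick $v^*\in X^*$ with $\scal{w}{v^*}=1$. For $n\geq1$,
set $C_n=[0,w]+n^{-2}E$. The pair $(w,nv^*)$ does not lie in
$\gra(B+N_{C_n})$. By \eqref{e:tube}, there are $x_n\in C_n$, $b_n^*\in Bx_n$
and $c_n^*\in N_{C_n}(x_n)$ such that
\[
\scal{w-x_n}{nv^*-b_n^*-c_n^*}<0 .
\]
Write $x_n=t_nw+n^{-2}u_n$ with $t_n\in[0,1]$ and $u_n\in E$. Since
$w\in C_n$, we have $\scal{w-x_n}{c_n^*}\leq0$. Therefore
\begin{equation}
M\geq\scal{w-x_n}{b_n^*}>n\scal{w-x_n}{v^*}\geq n(1-t_n)-\frac{\|v^*\|}{n}.
\end{equation}
This proves the last assertion in \eqref{e:seq}, and by \eqref{e:M} it forces
$t_n\to1$. Choose $u_n^*\in Au_n\cap B_{X^*}$ and set
$a_n^*=t_nw^*+n^{-2}u_n^*\in Ax_n$. Then all of \eqref{e:seq} holds.

By \eqref{e:gap} and \eqref{e:Best},
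\[
-\gamma\geq\scal{z-x_n}{a_n^*}+(1+\varepsilon)\scal{w-x_n}{b_n^*}
-\varepsilon R(1+\|x_n\|).
\]
Letting $n\to\infty$ and using \eqref{e:seq} and \eqref{e:Aest}, we arrive at
$\gamma\leq\varepsilon R(1+2\|z\|+2R)$. Since $\gamma$ and $R$ do not depend
on $\varepsilon$, this is impossible for small $\varepsilon$.

\medskip\noindent
\emph{Step 2: \eqref{e:goal} holds if $\ri\dom A\neq\varnothing$.}
We may assume that $0\in P\cap Q$, so that $Z=\caff\dom A$ is a closed
subspace. By Lemma~\ref{l:hull}, $A=A+N_Z$ and $A_Z$ is maximal monotone on
$Z$. By Fact~\ref{f:int}, $\overline{\dom A}$ is convex, and its interior in
$Z$ is $U=\ri\dom A$. Take $u\in U$. Since $\cone(P-Q)$ is a subspace
containing $u$, we have $-u=\lambda(p-q)$ with $\lambda>0$, $p\in P$ and
$q\in Q$. Then
\[
c:=\frac{u+\lambda p}{1+\lambda}=\frac{\lambda q}{1+\lambda}\in U\cap Q .
\]
By Lemma~\ref{l:tr}(i), $Z\tr Q$. Hence, by Lemma~\ref{l:tr}(ii), $B+N_C$ is
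maximal monotone for every closed convex set $C\subseteq Z$ whose interior in
$Z$ meets $Q$.

We use this three times. Taking for $C$ a small closed ball of $Z$ centred at
$c$, we see that $\dom B\cap U\neq\varnothing$. Taking $C=Z$, we see from
Lemma~\ref{l:hull}(ii) that $S=(B+N_Z)_Z$ is maximal monotone on $Z$. For
general $C$, the maximal monotone operator $(B+N_C)_Z$ is the sum of $S$ and
the normal cone operator of $C$ in the space $Z$; since $\dom S\subseteq Q$,
it follows that $S$ is $\mathcal C_0$-maximal. By Fact~\ref{f:VV},
$(A+B)_Z=A_Z+S$ is maximal monotone, and so is $A+B$ by
Lemma~\ref{l:hull}(ii).

\medskip\noindent
\emph{Step 3: Conclusion.}
Let $(B,Q)$ be stable with $P\tr Q$. By \eqref{e:goal}, $A+B$ is maximal
monotone. Let $C$ be a closed convex set with $C\tr(P\cap Q)$, and let $C'$ be
as in Lemma~\ref{l:regroup}. Since $Q\tr C'$, the pair $(B+N_{C'},Q\cap C')$
is stable by Lemma~\ref{l:restrict}. Since $P\tr(Q\cap C')$, we may apply
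\eqref{e:goal} to this pair, and so $A+B+N_C=A+(B+N_{C'})$ is maximal
monotone. Together with \eqref{e:sandwich}, this shows that $(A+B,P\cap Q)$ is
stable. Thus $A+B$ is normally stable. In particular, it is
$\mathcal C_0$-maximal, and hence of type (FPV) by Fact~\ref{f:FPV}.
\end{proof}

\begin{corollary}\label{c:classes}
Let $B\colon X\To X^*$ be maximal monotone, and suppose that one of the
following holds.
\begin{enumerate}
\item $B$ is of type (D).
\item $\dom B$ is closed and convex.
\item $\ri\dom B\neq\varnothing$.
\item $B$ is a linear relation.
\end{enumerate}
Then $B$ is normally stable. Consequently, if $A$ is a maximal monotone
operator of kind \textup{(iii)} or \textup{(iv)} and \eqref{e:CQ} holds, then
$A+B$ is maximal monotone and of type (FPV).
\end{corollary}
\begin{proof}
Let $C$ be a closed convex set with $C\tr\conv\dom B$. By
Lemmas~\ref{l:tr}(i) and~\ref{l:hull}(i), $D_{N_C}\tr D_B$.

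(i): Apply Fact~\ref{f:D} to $B$ and $N_C$.

(ii): This case is known from Voisei's work \cite{V08}; here is the short
argument. Set $T=B+N_C$ and $K=\dom T=C\cap\dom B$. By Lemma~\ref{l:hull}(i)
and Fact~\ref{f:AB}, $T=T+N_K$. If $F_T(z,z^*)<+\infty$, then $(z,0)$ is
monotonically related to $\gra N_K$ by \eqref{e:ray}, and so $z\in K$. Taking
$x=z$ in \eqref{e:F} gives $F_T(z,z^*)\geq\scal{z}{z^*}$. Now apply
Fact~\ref{f:SV}.

(iii) and (iv): The zero operator is normally stable and has full domain.
Apply Theorem~\ref{t:main} with $(B,0)$ in place of $(A,B)$.

The last assertion is now a case of Theorem~\ref{t:main}.
\end{proof}

\begin{corollary}\label{c:subdiff}
Let $A\colon X\To X^*$ be a maximal monotone linear relation, and let
$f\colon X\to\left]-\infty,+\infty\right]$ be proper, lower semicontinuous and
convex. If $\cone(\dom A-\dom f)$ is a closed subspace, then $A+\partial f$ is
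maximal monotone. In particular, $A+N_C$ is maximal monotone for every closed
convex set $C$ such that $\cone(\dom A-C)$ is a closed subspace.
\end{corollary}
\begin{proof}
We have $F_{\partial f}(x,x^*)\leq f(x)+f^*(x^*)$, where $f^*$ is the Fenchel
conjugate. Hence $\dom\partial f\subseteq\dom f\subseteq D_{\partial f}$. By
Lemma~\ref{l:tr}(i), Lemma~\ref{l:hull}(i) and Fact~\ref{f:D}, the pair
$(\partial f,\dom f)$ is stable. Apply Theorem~\ref{t:main} with $Q=\dom f$.
\end{proof}

\begin{remark}
Condition \eqref{e:R} implies both \eqref{e:CQ} and item (iii) of
Corollary~\ref{c:classes}. That corollary therefore contains
\cite[Theorem~3.1]{BWY} and \cite[Theorem~3.1]{BY13}. Of the six ways of
pairing two different kinds of operators from the list (i)--(iv), it settles
five under the Attouch--Br\'ezis constraint qualification; we make no claim
about the pairing of (i) with (ii). Since the sum is again normally stable,
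Theorem~\ref{t:main} can also be applied repeatedly to sums of finitely many
operators.
\end{remark}

\begin{remark}
The convexity of the pairing on $\gra A$, used in \eqref{e:Aest}, is also
central to \cite{BWY}. Testing an operator on a thin norm neighbourhood of a
segment is a familiar device for operators of type (FPV); see
\cite[Section~44]{Si2} and \cite{BY14}. Step~1 differs in that the segment is
thickened by $E$ rather than by $B_X$, and in that its endpoint is the
auxiliary point $w$ of \eqref{e:w} rather than $z$. Step~2 is a reduction to
the theorem of Verona and Verona.
\end{remark}

\section{Examples}\label{s:ex}

Let $J$ be a nonempty countable set, and let $\NN=\{0,1,2,\ldots\}$. Define
continuous linear maps $V\colon\ell^1(J\times\NN)\to c_0(J\times\NN)$ and
$\sigma\colon\ell^1(J\times\NN)\to\ell^1(J)$ by
\[
(Va)_{j,n}=a_{j,n}+2\sum_{k>n}a_{j,k},\qquad
(\sigma a)_j=\sum_{n\in\NN}a_{j,n}.
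\]
The map $\sigma$ is onto. The map $V$ is injective, because
$(Va)_{j,n}-(Va)_{j,n+1}=a_{j,n}+a_{j,n+1}$. Writing $(\cdot\mid\cdot)$ for
the inner product of $\ell^2(J)$, we have
\begin{equation}\label{e:V}
\scal{Va}{b}+\scal{Vb}{a}=2(\sigma a\mid\sigma b).
\end{equation}
An element $u$ of $c_0(J\times\NN)$ that annihilates $\ker\sigma$ is constant
on each set $\{j\}\times\NN$, so
\begin{equation}\label{e:ann}
(\forall m\in\ker\sigma)\ \scal{u}{m}=0\quad\Rightarrow\quad u=0 .
\end{equation}
If $b$ annihilates $V(\ker\sigma)$, then $Vb=0$ by \eqref{e:V} and
\eqref{e:ann}, and so $b=0$. Hence
\begin{equation}\label{e:dense}
V(\ker\sigma)\text{ is dense in }c_0(J\times\NN).
\end{equation}

Our first example applies Corollary~\ref{c:subdiff} in a situation to which
none of the sum theorems recalled in the Introduction applies. The operator
comes from \cite{BS,BBWY}.

\begin{example}
Let $J$ be a singleton, let $X=c_0(\NN)$, and define $A$ by
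$\gra A=\menge{(-Va,a)}{a\in\ker\sigma}$. Let $C$ be the cone of nonnegative
sequences in $X$. Then $A$ is a maximal monotone linear relation that is not
of type (D), $\ri\dom A=\ri C=\varnothing$, and $A+N_C$ is maximal monotone.
\end{example}
\begin{proof}
By \eqref{e:V}, the pairing vanishes on $\gra A$. If $(x,b)$ is monotonically
related to $\gra A$, then $\scal{x+Vb}{a}\leq\scal{x}{b}$ for all
$a\in\ker\sigma$. Hence $x=-Vb$ by \eqref{e:ann}, and
$0\leq\scal{x}{b}=-(\sigma b)^2$. Thus $A$ is maximal monotone. Let $(e_n)$ be
the unit vectors, and set $x^{**}=(1,2,2,\ldots)$. Then
$\scal{x^{**}+Va}{e_0-a}=1$ for all $a\in\ker\sigma$, so $A$ is not of type
(D). The subspace $\dom A$ is dense, and it is proper because its elements
have bounded variation. The cone $C$ spans $X$ and has empty interior. Hence
both relative interiors are empty.

Given $y\in X$, set $\mu_n=\sup_{k\geq n}|y_k|$ and $a_n=\mu_n-\mu_{n+1}$.
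Then $\sigma a=\mu_0$ and $(Va)_n\geq\mu_n$. The sequence
$a'=a+\mu_0(e_1-2e_0)$ lies in $\ker\sigma$, and $Va'=Va+\mu_0e_1\geq y$. Thus
$\dom A-C=X$, and Corollary~\ref{c:subdiff} applies.
\end{proof}

The remaining examples adapt the mechanism discovered by Yang \cite{Yang} and
simplified by Bo\c t \cite{Bot}, in which $\sigma a$ is made to follow a
Lipschitz map into $\ell^2$ that sometimes leaves $\ell^1$. Their
counterexamples are not of type (FPV). We obtain operators of type (FPV) by
making the exceptional set of parameters nowhere dense.

From now on, $J=\{1,2,\ldots\}$ and $X=c_0(J\times\NN)\times\RR^3$, a space
isomorphic to $c_0$. Let $\Gamma\subseteq\RR^3$ be nonempty, closed and
nowhere dense. Define $r\colon\RR^3\to\ell^2(J)$ by
\[
r(t)_j=\frac1{2j}\max\big\{0,\,1-j^{1/4}\dist(t,\Gamma)\big\}.
\]
Since $\sum_j j^{-2}\leq\sum_j j^{-3/2}\leq 3$, we have
\begin{equation}\label{e:r}
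\|r(t)\|_2\leq1,\qquad\|r(t)-r(t')\|_2\leq|t-t'|,\qquad
r(t)\in\ell^1(J)\Leftrightarrow t\notin\Gamma ,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Define $B_\Gamma\colon X\To X^*$ by
\begin{equation}
\gra B_\Gamma=\menge{\big((-Va,t),(a,t)\big)}
{a\in\ell^1(J\times\NN),\ t\in\RR^3,\ \sigma a=r(t)}.
\end{equation}
The values of $t$ that occur here are exactly those outside $\Gamma$. For each
of them, the corresponding points $-Va$ form a dense subset of
$c_0(J\times\NN)$, by \eqref{e:dense}.

\begin{lemma}\label{l:BG}
The operator $B_\Gamma$ is maximal monotone and of type (FPV).
\end{lemma}
\begin{proof}
By \eqref{e:V}, the pairing takes the value $|t-t'|^2-\|r(t)-r(t')\|_2^2$ at
the difference of two points of the graph. So $B_\Gamma$ is monotone by
\eqref{e:r}. For the rest, it is enough to show that a pair
$((u,\tau),(b,\rho))$ belongs to $\gra B_\Gamma$ whenever it is monotonically
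related to the part of the graph above some neighbourhood of $(u,\tau)$.
Suppose then that $\eta>0$ and that
\begin{equation}\label{e:Phi}
\Phi(a,t):=\scal{u+Va}{b-a}+(\tau-t)\cdot(\rho-t)\geq0
\end{equation}
whenever $\sigma a=r(t)$, $\|u+Va\|<\eta$ and $|t-\tau|<\eta$. Fix one such
pair $(a,t)$ with $\|u+Va\|<\eta/2$. If $m\in\ker\sigma$ and
$\|Vm\|\leq\eta/2$, then \eqref{e:V} gives
\[
0\leq\Phi(a+m,t)=\Phi(a,t)-\scal{u+Vb}{m}.
\]
Thus $Vm\mapsto\scal{u+Vb}{m}$ is a bounded linear functional on
$V(\ker\sigma)$. Hence there is $g\in\ell^1(J\times\NN)$ such that
$\scal{u+Vb}{m}=\scal{Vm}{g}=-\scal{Vg}{m}$ for all $m\in\ker\sigma$. By
\eqref{e:ann}, $u=-V(b+g)$. With $y=u+Va$, inequality \eqref{e:Phi} now reads
\begin{equation}\label{e:Phi2}
\scal{y}{g}+\|\sigma(b+g)-r(t)\|_2^2\leq(\tau-t)\cdot(\rho-t).
\end{equation}
The pairs $(y,t)$ arising in this way are dense in the set defined by
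$\|y\|<\eta$ and $|t-\tau|<\eta$. By continuity, \eqref{e:Phi2} holds on all
of that set. The choice $t=\tau$ gives $g=0$ and $\sigma b=r(\tau)$. The
choice $y=0$ and $t=\tau+\theta(\rho-\tau)$, with $\theta>0$ small, gives
$\rho=\tau$. Hence $((u,\tau),(b,\rho))\in\gra B_\Gamma$.
\end{proof}

Set $\bar t=(0,0,-1)$, $\bar z=(0,\bar t\,)\in X$ and
$\bar z^*=(0,\bar t\,)\in X^*$. If $(x,x^*)\in\gra B_\Gamma$ has parameter $t$
with $t_3>0$, then \eqref{e:V} and \eqref{e:r} yield
\begin{equation}\label{e:witness}
\scal{\bar z-x}{\bar z^*-x^*}=|t-\bar t\,|^2-\|r(t)\|_2^2>0 .
\end{equation}

\begin{example}[Type (FPV) is not enough]\label{ex:FPV}
Let $\Gamma=\menge{t}{t_3=0}$ and $H=\menge{(y,t)\in X}{t_3\geq0}$. Then
$B_\Gamma$ is of type (FPV) and $\dom B_\Gamma\cap\inte H\neq\varnothing$, but
$B_\Gamma+N_H$ is not maximal monotone.
\end{example}
\begin{proof}
The set $\dom B_\Gamma\cap H$ is nonempty. Each of its points has $t_3>0$, so
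$N_H$ vanishes there. By \eqref{e:witness}, $(\bar z,\bar z^*)$ is
monotonically related to $\gra(B_\Gamma+N_H)$. However, $\bar z\notin H$.
\end{proof}

\begin{example}[$\mathcal C_0$-maximality is not enough]\label{ex:C0}
Let $\Gamma=\menge{(0,0,t_3)}{t_3\leq0}$, let
$L=\menge{(y,t)\in X}{t_1=t_2=0}$, and let $A=N_L$. Then $A$ is a maximal
monotone linear relation, $B_\Gamma$ is $\mathcal C_0$-maximal, and
$\dom A-\dom B_\Gamma=X$, but $A+B_\Gamma$ is not maximal monotone.
\end{example}
\begin{proof}
Every parameter $(t_1,t_2,1)$ occurs in $\dom B_\Gamma$, so
$L-\dom B_\Gamma=X$. If $x\in L\cap\dom B_\Gamma$, then $t_3>0$, and
$Ax=L^\perp$ annihilates $\bar z-x$. By \eqref{e:witness},
$(\bar z,\bar z^*)$ is monotonically related to $\gra(A+B_\Gamma)$. Since
$\bar t\in\Gamma$, we have $\bar z\notin\dom B_\Gamma$. Hence $A+B_\Gamma$ is
not maximal monotone.

Next, we show that every affine path $\theta\mapsto(y(\theta),t(\theta))$ from
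$[0,1]$ to $X$ is a uniform limit of continuous paths in $\dom B_\Gamma$. The
set $\Gamma-t([0,1])$ lies in a plane. Hence there are arbitrarily small
$h\in\RR^3$ such that $t(\cdot)+h$ avoids $\Gamma$. By compactness, the
vectors $r(t(\theta)+h)$ are then supported in a common finite set. Placing
their entries in the positions $(j,0)$, we obtain a continuous path $a(\cdot)$
in $\ell^1(J\times\NN)$ with $\sigma a(\theta)=r(t(\theta)+h)$. By
\eqref{e:dense}, there is a piecewise affine path $m(\cdot)$ in $\ker\sigma$
such that $-Vm(\cdot)$ is uniformly as close as we wish to
$y(\cdot)+Va(\cdot)$. Then
$\theta\mapsto\big(-V(a(\theta)+m(\theta)),\,t(\theta)+h\big)$ is the required
approximation.

Now let $C$ be closed and convex with
$\dom B_\Gamma\cap\inte C\neq\varnothing$, and set $T=B_\Gamma+N_C$. By
Lemma~\ref{l:BG} and Fact~\ref{f:BY}, $F_T\geq\scal{\cdot}{\cdot}$ on
$C\times X^*$. In view of Fact~\ref{f:SV}, it remains to prove that
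$z\notin D_T$ when $z\notin C$. Choose $c\in X$ and $\delta>0$ with
$c+\delta B_X\subseteq C$, and set $z_\theta=c+\theta(z-c)$. There are
$\theta_0\in\left]0,1\right[$ and $0<\eta<(1-\theta_0)\delta$ such that
$\dist(z_\theta,C)>\eta$ for all $\theta\in[\theta_0,1]$. Take a continuous
path in $\dom B_\Gamma$ that is uniformly within $\eta$ of
$\theta\mapsto z_\theta$. It starts in $C$ and ends outside $C$, so it
contains a boundary point $x=z_\theta+v$ of $C$, where $\|v\|\leq\eta$ and
necessarily $\theta<\theta_0$. Since $\inte C\neq\varnothing$, there is
$u^*\in N_C(x)$ with $\|u^*\|=1$, and then $\scal{x-c}{u^*}\geq\delta$. From
$\theta(z-x)=(1-\theta)(x-c)-v$, we obtain
\[
\theta\scal{z-x}{u^*}\geq(1-\theta_0)\delta-\eta>0 .
\]
By \eqref{e:ray}, $z\notin D_T$.
\end{proof}

\begin{remark}
By Examples~\ref{ex:C0} and~\ref{ex:FPV}, neither of the implications
\[
\text{normally stable}\ \Rightarrow\ \mathcal C_0\text{-maximal}\
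\Rightarrow\ \text{type (FPV)}
\]
can be reversed, and neither of the two weaker properties of $B$ guarantees
the maximality of $A+B$ in Theorem~\ref{t:main}. Example~\ref{ex:FPV} also
gives a negative answer to the question of Borwein and Yao whether \eqref{e:R}
suffices whenever $A$ is of type (FPV) (cf.\ \cite{BY13,BY14}). In particular,
the affirmative answer announced in \cite{claim} is incorrect.
\end{remark}

\end{document}
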